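# Intrinsic dimension scaling for the rate–distortion function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many samples are needed to estimate the rate–distortion function of an unknown source. For squared error in a Hilbert space of any dimension, the plug-in estimate at slope $-\lambda$ has expected error at most $5\sqrt{N/n}$, where $N$ is the covering number of the source at the single scale $\lambda^{-1/2}$. A similar bound holds at fixed distortion, and for worst-case reproduction alphabets both are minimax optimal once $n\ge N\log N$. On $k$ letters the minimax rate is $k/n+(\log k)/\sqrt n$, so the logarithmic saving available for entropy is lost. For Lipschitz distortions we give a minimax optimal estimator governed by the smaller of the covering numbers of the source and of its optimal reproduction. It can need exponentially fewer samples than the plug-in. The proofs carry Stromme's analysis of entropic optimal transport to a problem in which one marginal is optimized.

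## 1 Introduction

The rate–distortion function is the benchmark against which lossy compression is measured. For a source $\mu$ on $\mathcal X$, a reproduction alphabet $\mathcal Y$ and a distortion $\rho:\mathcal X\times\mathcal Y\to[0,\infty)$, it is
$$R_\mu(D):=\inf\{I(X;Y):X\sim\mu,\ \mathbb E\rho(X,Y)\le D\}.\tag{1}$$

**Fixed slope.** The curve is usually computed through its tangents. The tangent of slope $-\lambda$ has intercept
$$F_\lambda(\mu):=\inf\{I(X;Y)+\lambda\,\mathbb E\rho(X,Y):X\sim\mu\},\tag{2}$$
which is the quantity found by the Blahut–Arimoto algorithm [Ari72, Bla72]. Up to a factor $\lambda$, it is the entropic optimal transport cost with regularization $1/\lambda$, minimized over the second marginal.

### 1.1 Statistical aspects of rate–distortion theory

In applications one sees only iid samples $x_1,\dots,x_n\sim\mu$, with empirical measure $\hat\mu$. The plug-in estimators are $R_{\hat\mu}(D)$ and $F_\lambda(\hat\mu)$. Harrison and Kontoyiannis [HK08] proved consistency under broad conditions, and Palaiyanur, Chang and Sahai [PCS07] gave a sufficient sample size for finite alphabets. Learned compression has renewed interest in the problem [YM22, LHS22]. For continuous sources, the best finite-sample guarantee we know is the following.

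**Theorem 1** ([YENM23], building on [MNW19]). *For squared error, $\mu$ in the unit ball of $\mathbb R^d$ and $\lambda\ge1$,*
$$\mathbb E|F_\lambda(\hat\mu)-F_\lambda(\mu)|\le C_d\,\lambda^{5d/4+O(1)}/\sqrt n .$$

### 1.2 Effective statistical dimension of lossy compression

Theorem 1 is exponential in the ambient dimension, and it has no matching lower bound. To our knowledge, the sample complexity has been determined only in the lossless case, where (1) is the entropy [VV11, JVHW15, WY16]. We therefore ask:

> *How many samples are needed to estimate the rate–distortion function, and which feature of the source decides this number?*

Let $\mathcal N_\rho(\mu,t)$ be the least $N$ for which there are $y_1,\dots,y_N\in\mathcal Y$ with $\min_k\rho(x,y_k)\le t$ for $\mu$-almost every $x$. For squared error this is a covering number at radius $\sqrt t$.

**Contributions.** We give three answers, each with a matching minimax lower bound.

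1. **A single scale.** For squared Hilbert distances the rate is $\sqrt{\mathcal N_\rho(\mu,1/\lambda)/n}$, whatever the ambient dimension (Theorems 3, 4 and 6).
2. **Finite alphabets.** For general distortions on $k$ letters the rate is $k/n+(\log k)/\sqrt n$ (Theorem 7).
3. **The smaller dimension.** For Lipschitz distortions, a penalized estimator adapts to the simpler of the source and its optimal reproduction (Theorems 8 and 9).

The lower bounds are worst-case over the alphabets and distortions in each class. Section 3.1 says what remains open when $\mathcal Y$ is the whole Hilbert space.

**Organization of the paper.** Section 2 gives assumptions and duality, and Section 3 states the results. Section 4 contains two general lemmas. Sections 5 and 6 prove the upper bounds. Appendix A proves the lower bounds, and Appendix B contains deferred proofs.

**Related work.** Our method comes from Stromme's work on minimum intrinsic dimension scaling for entropic transport [Str23], whose bounds were later sharpened and extended in [GNS26]. We take two ideas from it:

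- Test the empirical dual at the population optimizer, so that the only error is the violation of a marginal constraint.
- Restrict that constraint to one ball at a time, which turns the size of the violation into a covering number.

Those papers treat two fixed marginals. In (2) the second marginal is fitted to the sample, so the violation must be controlled at every $y\in\mathcal Y$ at once. We do this by reweighting the sample, using a variant of the barrier method of [BSS12] and its randomized forms [SV13, CMP16]. Section 6 uses a logarithmic truncation in the manner of Catoni [Cat12]. The lower bounds use Wyner's soft covering idea [Wyn75] and the sparse priors familiar from convex aggregation [Tsy03].

**Notation.** Logarithms are natural, $\mu(f)=\int f\,d\mu$, and $a\wedge b=\min(a,b)$. The symbols $\lesssim$, $\gtrsim$ and $C$ involve only numerical constants. We write $A\preceq B$ if the operator $B-A$ is positive semidefinite. We set $K_\lambda=e^{-\lambda\rho}$ and $K_\lambda\nu(x)=\int K_\lambda(x,y)\,d\nu(y)$.

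## 2 Assumptions and background on rate–distortion theory

### 2.1 Assumptions on the distortion

Throughout, the alphabets are standard Borel, $\rho$ is measurable, and $\mu(\rho(\cdot,y_0))<\infty$ for some $y_0$. Individual results use one of the following.

**Assumption 1** (Hilbertian distortion). $\mathcal X$ and $\mathcal Y$ are subsets of a separable Hilbert space $H$, and $\rho(x,y)=\|x-y\|^2$.

After an embedding, this covers Hamming distortion, $\ell_1$ distortion, and $\|x-y\|^a$ for $0<a\le2$ [Sch38].

**Assumption 2** (Lipschitz distortion). $\mathcal X$ and $\mathcal Y$ are compact metric spaces, and $\rho$ is $L$-Lipschitz in each variable.

### 2.2 Duality

The Gibbs variational formula gives
$$F_\lambda(\mu)=\inf_\nu\mu(-\log K_\lambda\nu),\tag{3}$$
where $\nu$ ranges over probability measures on $\mathcal Y$. As a function of $\lambda\ge0$, this is concave, nondecreasing and continuous, with $F_0=0$. Since $R_\mu$ is convex,
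$$R_\mu(D)=\max_{\lambda\ge0}\{F_\lambda(\mu)-\lambda D\}\tag{4}$$
whenever $R_\mu(D')<\infty$ for some $D'<D$.

The next facts go back to Csiszár [Csi74]. We prove them in Appendix B because the infimum in (3) need not be attained.

**Proposition 2.** *(i) For every $f\in L^1(\mu)$,*
$$F_\lambda(\mu)\ge\mu(f)-\log\sup_y\mu\big(e^fK_\lambda(\cdot,y)\big).$$
*The same holds for $\hat\mu$, with arbitrary real numbers $f_i$ in place of $f(x_i)$.*

*(ii) There is a function $j_\lambda\ge0$ with $\mu(j_\lambda)=F_\lambda(\mu)$ and*
$$\mu\big(e^{j_\lambda}K_\lambda(\cdot,y)\big)\le1\qquad\text{for all }y\in\mathcal Y.\tag{5}$$
*Moreover, $e^{-j_\lambda}$ is the $\mu$-almost everywhere limit of a sequence $K_\lambda\nu_k$. In particular, $F_\lambda(\hat\mu)\le\hat\mu(j_\lambda)$ almost surely.*

Up to an additive constant, $j_\lambda$ is the tilted information, and its variance is the dispersion of the source [KV12]. Under Assumption 2, compactness gives a minimizer $\nu_\lambda$ in (3), and we take $j_\lambda=-\log K_\lambda\nu_\lambda$ on all of $\mathcal X$.

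## 3 Main results

### 3.1 Single-scale rates for the plug-in estimator

**Theorem 3** (Fixed slope). *Under Assumption 1, for every $\lambda>0$,*
$$\mathbb E|F_\lambda(\hat\mu)-F_\lambda(\mu)|\le5\sqrt{\frac{\mathcal N_\rho(\mu,1/\lambda)}n}.$$

**Theorem 4** (Fixed distortion). *Under Assumption 1, let $0\le t<D$ and $\mathcal N_\rho(\mu,t)\le N$. Then*
$$\mathbb E|R_{\hat\mu}(D)-R_\mu(D)|\lesssim\sqrt{\frac{N^{D/(D-t)}}n}.$$
*In particular, the error is $\lesssim\sqrt{N/n}$ when $D\ge t(1+\log N)$.*

**Example 1** (Generic sources). If $\mu$ lies in the unit ball of $\mathcal Y=\mathbb R^d$, Theorem 3 gives $5(1+2\sqrt\lambda)^{d/2}/\sqrt n$. The exponent $5d/4+O(1)$ in Theorem 1 drops to $d/4$.

**Example 2** (Sources near a low-dimensional set). Let $\mathcal Y=H$ and $r=\lambda^{-1/2}$. Suppose $\mu$ lies within distance $r/2$ of a set covered by $Ar^{-k}$ balls of radius $r/2$. Then the error is at most $5\sqrt A\,\lambda^{k/4}/\sqrt n$. No smoothness is needed, and $H$ may be infinite-dimensional.

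**What the plug-in estimates.** If $\mathcal X\subset\mathcal Y$, the sample can be encoded losslessly, so $F_\lambda(\hat\mu)\le\log n$. Up to a constant, applying this ceiling point by point accounts for the whole bias.

**Theorem 5.** *Under Assumption 1 with $\mathcal X\subset\mathcal Y$, for every source and all $\lambda$ and $n$,*
$$-\log4\le\mathbb EF_\lambda(\hat\mu)-\mu(j_\lambda\wedge\log n)\le\log2 .$$

**Remarks on tightness.** No estimator improves on Theorems 3 and 4 in general.

**Theorem 6.** *Let $N\ge12$ and $n\ge N\log N$. There are a finite subset $\mathcal X=\mathcal Y$ of a Euclidean space and numbers $t\in(0,1)$ and $D\ge t(1+\log N)$ such that, for squared error,*
$$\inf_{\tilde R}\ \sup_{\mu:\,\mathcal N_\rho(\mu,t)\le N}\mathbb E|\tilde R-R_\mu(D)|\gtrsim\sqrt{N/n},$$
*where the infimum is over all estimators. The same holds for estimating $F_1(\mu)$.*

Thus the sample complexity for accuracy $\delta$ is of order $N/\delta^2$ when $\delta\le c/\sqrt{\log N}$, for a numerical $c>0$.

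For constant accuracy, or for $\mathcal Y=H$, our answer is less complete. If $N$ atoms are moved far apart, Fano's inequality shows that $R_\mu(D)$ tends to the entropy of $\mu$, uniformly in $\mu$. Estimating the entropy to small constant accuracy requires $\gtrsim N/\log N$ samples [VV11, WY16]. So at constant accuracy the sample complexity lies between $N/\log N$ and $N$, even for $\mathcal Y=H$. We do not close this logarithmic gap, nor determine the dependence on $\delta$ when $\mathcal Y=H$.

### 3.2 Fast rates on finite alphabets

**Theorem 7.** *Let $|\mathcal X|=k\ge3$ and $n\ge k$. Suppose each $x$ has some $y$ with $\rho(x,y)=0$. Then for every source and every $D>0$,*
$$\mathbb E|R_{\hat\mu}(D)-R_\mu(D)|\lesssim\frac kn+\frac{\log k}{\sqrt n}.$$
*Conversely, for each $k$ and $n$ there are such a distortion and a $D>0$ for which every estimator has worst-case expected error of at least this order.*

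The sample complexity is therefore of order $k/\delta+(\log k)^2/\delta^2$. For entropy, the first term can be divided by $\log k$ [JVHW15, WY16]. For general distortions it cannot, and the plug-in is optimal.

### 3.3 Scaling with the smaller of two dimensions

Compression may discard most of a complex source, leaving a much simpler reproduction $\nu_\lambda$. Under Assumption 2, let $M$ be the smaller of the metric covering numbers of $\operatorname{supp}\mu$ and $\operatorname{supp}\nu_\lambda$ at radius $1/(\lambda L)$. We now construct an estimator that adapts to $M$.

Fix a finite $\tau$-net $\mathcal Y_0\subset\mathcal Y$ and $\alpha\in(0,1/2)$, and put $V=\log(|\mathcal Y_0|^2/\alpha)$. For a stochastic matrix $W\in[0,1]^{n\times\mathcal Y_0}$ with column means $\bar W_y$, define
$$\mathcal J(W)=\frac1n\sum_{i,y}W_{iy}\Big(\log\frac{W_{iy}}{\bar W_y}+\lambda\rho(x_i,y)\Big),\qquad\mathcal L(W)=\sum_y\max_iW_{iy}.$$
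Here $\mathcal J$ is the empirical objective in (2). The quantity $\mathcal L\in[1,|\mathcal Y_0|]$ is a convex proxy for the number of codewords, and its logarithm is the maximal leakage of [IWK20]. Set
$$\tilde F=\min_W\big\{\mathcal J(W)+\operatorname{pen}(\lceil\mathcal L(W)\rceil)\big\},\qquad\operatorname{pen}(m)=\sqrt{\frac{8mV}n}+\frac{mV}n .$$
This is a minimum of convex programs, one for each integer bound on $\mathcal L$.

**Theorem 8.** *Under Assumption 2, with probability at least $1-2\alpha$,*
$$|\tilde F-F_\lambda(\mu)|\le8\sqrt{\frac{MV}n}+\frac{8MV}n+\lambda L\tau+\sqrt{\frac{\operatorname{Var}_\mu(j_\lambda)}{\alpha n}}.$$

For finite $\mathcal Y$ one takes $\tau=0$. For the unit ball of $\mathbb R^d$ one has $\log|\mathcal Y_0|\le d\log(1+2/\tau)$, so $V$ is only linear in the ambient dimension.

**Example 3** (Signal with high-dimensional noise). Let $X=(S,Z)$, where $S$ lies in the unit ball of $\mathbb R^k$ and $Z$ is independent and uniform on $\{\pm d^{-1/2}\}^d$. Use squared error on the product of the two unit balls, with $\lambda=d/2$.

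Hoeffding's lemma gives $\mathbb Ee^{2\lambda\langle Z,z\rangle-\lambda\|z\|^2}\le1$ for all $z$. By Proposition 2, if $\nu_S$ is optimal for $S$, then $\nu_S\otimes\delta_0$ is optimal for $X$, and $F_\lambda(\mu)\ge d/2$. The plug-in is at most $\log n$, so it needs $n\ge e^{d/2-1}$ to come within one nat. For fixed $k$, Theorem 8 needs only $O(d^{k+1}\log d)$ samples.

The product $MV$ cannot be reduced.

**Theorem 9.** *Let $M$ be a positive integer, $V\ge12\log(2n)$ and $n\ge MV$. There are finite alphabets with $\log|\mathcal Y|\le V$, each covered by $M$ unit balls, and a $1$-Lipschitz distortion with the following property. For every estimator, there is a source with $\operatorname{Var}_\mu(j_1)\le2$ on which its error for $F_1(\mu)$ is $\gtrsim\sqrt{MV/n}$ with probability at least $1/4$.*

## 4 Preliminary results

The two lemmas in this section hold for any distortion. The first is our counterpart of the density bound in [Str23].

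**Lemma 10.** *For all $t\ge0$, we have $\mu(e^{j_\lambda})\le e^{\lambda t}\mathcal N_\rho(\mu,t)$. Also, if $\mu(e^{j_\lambda})\le\Lambda$, then $\|j_\lambda\|_{L^5(\mu)}\lesssim1+\log\Lambda$.*

*Proof.* Given a cover $y_1,\dots,y_N$, we have $1\le e^{\lambda t}\sum_kK_\lambda(x,y_k)$ almost everywhere. Multiply by $e^{j_\lambda}$, integrate, and apply (5). The second claim follows from $j_\lambda\ge0$ and $\mu\{j_\lambda>\log\Lambda+u\}\le e^{-u}$. ∎

The second lemma, proved in Appendix B, reduces a fixed distortion to a fixed slope.

**Lemma 11.** *Let $0\le t<D$, $\mathcal N_\rho(\mu,t)\le N$ and $\Lambda=N^{D/(D-t)}$. There is a deterministic $\lambda\ge0$ such that $\mu(e^{j_\lambda})\le\Lambda$ and*
$$\mathbb E|R_{\hat\mu}(D)-R_\mu(D)|\le\mathbb E\big(F_\lambda(\mu)-F_\lambda(\hat\mu)\big)_++C\,\frac{1+\log\Lambda}{\sqrt n}.$$

## 5 Proofs of the rates for the plug-in estimator

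### 5.1 Proofs of the upper bounds and overview of the approach

If (5) held with $\hat\mu$ in place of $\mu$, Proposition 2 would give $F_\lambda(\hat\mu)=\hat\mu(j_\lambda)$, an unbiased average. We therefore lower $j_\lambda$ at the sample points until the constraint holds again. The next lemma bounds the cost of doing so.

**Lemma 12.** *Under Assumption 1, let $f\ge0$ satisfy $\mu(e^f)<\infty$ and $\sup_y\mu(e^fK_\lambda(\cdot,y))\le1$. Then*
$$\mathbb E\big(\hat\mu(f)-F_\lambda(\hat\mu)\big)_+\le2\log\Big(1+\sqrt{\mu(e^f)/n}\Big).$$

We derive the theorems first and prove the lemma in Section 5.2.

*Proof of Theorems 3 and 4.* We have $F_\lambda(\hat\mu)\le\hat\mu(j_\lambda)$ and $j_\lambda^2\le e^{j_\lambda}$. Lemma 12 with $f=j_\lambda$ therefore gives
$$\mathbb E|F_\lambda(\hat\mu)-F_\lambda(\mu)|\le\mathbb E|(\hat\mu-\mu)(j_\lambda)|+\mathbb E\big[\hat\mu(j_\lambda)-F_\lambda(\hat\mu)\big]\le3\sqrt{\mu(e^{j_\lambda})/n}.$$
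Theorem 3 follows from Lemma 10 with $t=1/\lambda$, since $3\sqrt e<5$. Theorem 4 follows from Lemma 11, since $1+\log\Lambda\lesssim\sqrt\Lambda$. If $D\ge t(1+\log N)$, then $\Lambda\le eN$. ∎

*Proof of Theorem 5.* For the lower bound, apply Lemma 12 to $f=j_\lambda\wedge\log n$, which has $\mu(e^f)\le n$. For the upper bound, use $(\nu_k+\hat\mu)/2$ in (3), with $\nu_k$ from Proposition 2. Since $K_\lambda(x_i,x_i)=1$, letting $k\to\infty$ gives
$$F_\lambda(\hat\mu)\le-\hat\mu\Big(\log\frac{e^{-j_\lambda}+1/n}2\Big)\le\hat\mu(j_\lambda\wedge\log n)+\log2.\qquad∎$$

*Proof of the upper bound in Theorem 7.* On a finite alphabet the constraint can be restored exactly. The function $f=j_\lambda+\log(\mu/\hat\mu)$ satisfies $\hat\mu(e^fK_\lambda(\cdot,y))\le1$ by (5). Hence
$$F_\lambda(\mu)-F_\lambda(\hat\mu)\le(\mu-\hat\mu)(j_\lambda)+\mathrm{KL}(\hat\mu\|\mu).$$
The last term has mean at most $\mathbb E\chi^2(\hat\mu\|\mu)\le k/n$. Now apply Lemma 11 with $t=0$ and $\Lambda=k$, and bound the variance of $j_\lambda$ by Lemma 10. ∎

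### 5.2 Restoring the constraint by reweighting

Under Assumption 1, all the constraints (5) are quadratic forms of one operator. It suffices to dominate the empirical version of that operator.

**Lemma 13.** *Let $v_1,\dots,v_n$ be iid vectors in a separable Hilbert space, with $\mathbb E\|v_1\|^2<\infty$ and $\Sigma=\mathbb E[v_1\otimes v_1]$. For each $\delta>0$ there are random variables $\kappa_i\ge0$ such that*
$$\frac1n\sum_{i=1}^n\frac{v_i\otimes v_i}{1+\kappa_i}\preceq\Sigma+\delta I\quad\text{almost surely},\qquad\mathbb E\kappa_i\le\frac{\mathbb E\|v_1\|^2}{n\delta}.$$

*Proof.* Put $S_0=\delta I$, and define recursively
$$U_i=S_{i-1}+\frac\Sigma n,\qquad\kappa_i=\frac{\langle v_i,U_i^{-1}v_i\rangle}n,\qquad S_i=U_i-\frac{v_i\otimes v_i}{n(1+\kappa_i)}.$$
The Sherman–Morrison formula gives
$$S_i^{-1}=U_i^{-1}+\tfrac1nU_i^{-1}(v_i\otimes v_i)U_i^{-1}.$$
By induction, each $S_i$ is positive with a bounded inverse. The inequality $S_n\succeq0$ is the first claim.

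The operator $U_i$ depends only on $v_1,\dots,v_{i-1}$, and $\Sigma/n=U_i-S_{i-1}$. Therefore
$$\mathbb E[S_i^{-1}\mid v_1,\dots,v_{i-1}]=2U_i^{-1}-U_i^{-1}S_{i-1}U_i^{-1}\preceq S_{i-1}^{-1}.$$
The last step holds because the difference equals $(S_{i-1}^{-1}-U_i^{-1})S_{i-1}(S_{i-1}^{-1}-U_i^{-1})$. Iterating, and using $U_i^{-1}\preceq S_{i-1}^{-1}$, we get $\mathbb E\langle z,U_i^{-1}z\rangle\le\|z\|^2/\delta$ for every fixed $z$. Since $v_i$ is independent of $U_i$, the second claim follows. ∎

*Proof of Lemma 12.* The Gaussian feature map
$$\Phi(x)=e^{-\lambda\|x\|^2/2}\bigoplus_{k\ge0}\sqrt{\lambda^k/k!}\;x^{\otimes k}$$
takes values in unit vectors and satisfies $K_\lambda(x,y)=\langle\Phi(x),\Phi(y)\rangle^2$.

Apply Lemma 13 to $v_i=e^{f(x_i)/2}\Phi(x_i)$, for which $\mathbb E\|v_1\|^2=\mu(e^f)$. Testing the operator inequality on $\Phi(y)$ gives, for all $y\in\mathcal Y$ simultaneously,
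$$\frac1n\sum_i\frac{e^{f(x_i)}}{1+\kappa_i}K_\lambda(x_i,y)\le\mu\big(e^fK_\lambda(\cdot,y)\big)+\delta\le1+\delta .$$
Proposition 2(i), with $f_i=f(x_i)-\log(1+\kappa_i)$, yields
$$\hat\mu(f)-F_\lambda(\hat\mu)\le\log(1+\delta)+\frac1n\sum_i\log(1+\kappa_i).$$
The right side is nonnegative. Take expectations, apply Jensen's inequality, and choose $\delta=\sqrt{\mu(e^f)/n}$. ∎

## 6 Proof of scaling with the smaller dimension

Write $\nu=\nu_\lambda$ and $p(x,y)=e^{j_\lambda(x)}K_\lambda(x,y)$. Then $p(x,\cdot)\nu$ is a probability measure for each $x$, and these measures form the optimal channel. Two lemmas show that this channel has a small penalty, and that the penalty prevents overfitting.

**Lemma 14.** *We have $\int\sup_{x\in\operatorname{supp}\mu}p(x,y)\,d\nu(y)\le e^2M$.*

**Lemma 15.** *With probability at least $1-\alpha$, we have $\tilde F\ge\hat\mu(j_\lambda)$.*

*Proof of Theorem 8.* Let $\pi$ map each point of $\mathcal Y$ to a nearest point of $\mathcal Y_0$. Let the $i$th row of $W$ be the image of $p(x_i,\cdot)\nu$ under $\pi$. Lemma 14 gives $\lceil\mathcal L(W)\rceil\le8M$.

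Replacing $\bar W$ by $\pi_\#\nu$ can only increase $\mathcal J(W)$. The data processing inequality and the Lipschitz bound then give
$$\mathcal J(W)\le\frac1n\sum_i\int\big(\log p(x_i,y)+\lambda\rho(x_i,y)\big)p(x_i,y)\,d\nu(y)+\lambda L\tau=\hat\mu(j_\lambda)+\lambda L\tau .$$
On the event of Lemma 15 we thus have $0\le\tilde F-\hat\mu(j_\lambda)\le\operatorname{pen}(8M)+\lambda L\tau$. Chebyshev's inequality for $\hat\mu(j_\lambda)$ finishes the proof. ∎

*Proof of Lemma 14.* This is the argument of [Str23], applied to a larger norm of $p$. The function $\log p$ is $2\lambda L$-Lipschitz in $x$ and $\lambda L$-Lipschitz in $y$.

If $z_1,\dots,z_M$ cover $\operatorname{supp}\mu$ at radius $1/(\lambda L)$, then $\sup_xp(x,y)\le e^2\sum_kp(z_k,y)$. Each summand has $\nu$-integral one.

Otherwise $\operatorname{supp}\nu$ splits into $M$ Borel sets $A$ of diameter at most $2/(\lambda L)$. For $y\in A$ and any $x$,
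$$1\ge\int_Ap(x,y')\,d\nu(y')\ge e^{-2}\nu(A)\,p(x,y).$$
So each set contributes at most $e^2$ to the integral. ∎

*Proof of Lemma 15.* For each integer $1\le m\le|\mathcal Y_0|$, put $\eta_m=\sqrt{V/(2mn)}$. By (5), $\mathbb E\prod_i(1+\eta_mp(x_i,y))\le e^{n\eta_m}$. Markov's inequality and a union bound show that, with probability at least $1-\alpha$,
$$\sum_i\log\big(1+\eta_mp(x_i,y)\big)\le n\eta_m+V\qquad\text{for all }m\text{ and all }y\in\mathcal Y_0.\tag{6}$$

For $u\in[0,1]$ and $v>0$, the relative entropy between the Bernoulli laws with means $u$ and $v/(1+v)$ is nonnegative. This gives
$$u\log(v/u)\le\log(1+v)+(1-u)\log(1-u)\le\log(1+v)-u+u^2.\tag{7}$$

Assume (6), fix any $W$, and discard its zero columns. Put
$$m=\lceil\mathcal L(W)\rceil,\qquad\eta=\eta_m,\qquad s_y=\max_iW_{iy},\qquad\omega_y=\bar W_y+\eta s_y.$$
Apply (7) with $u=\eta W_{iy}/\omega_y$ and $v=\eta p(x_i,y)$. Since $\bar W_y\le\omega_y$,
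$$W_{iy}\log\frac{p(x_i,y)\bar W_y}{W_{iy}}\le\frac{\omega_y}\eta\log\big(1+\eta p(x_i,y)\big)-W_{iy}+\frac{\eta W_{iy}^2}{\omega_y}.$$
Sum over $y$ and average over $i$. The left side becomes $\hat\mu(j_\lambda)-\mathcal J(W)$. On the right, use (6), $\sum_y\omega_y\le1+\eta m$, and $\frac1n\sum_iW_{iy}^2\le s_y\omega_y$. We obtain
$$\hat\mu(j_\lambda)-\mathcal J(W)\le(1+\eta m)\Big(1+\frac V{n\eta}\Big)-1+\eta m=\operatorname{pen}(m).\qquad∎$$

## Appendix A. On the tightness of the rates

### A.1 Common tools

We use Le Cam's method in the following form. Suppose two priors on sources induce laws of the sample at total variation distance at most $1/2$. Suppose also that the target on the support of one prior exceeds the target on the support of the other by at least $g$. Then every estimator errs by at least $g/2$, with probability at least $1/4$, on some source.

We also use the Chernoff bound $\mathbb P(B\ge m)\le2^{-m}$ for a binomial variable $B$ and $m\ge6\,\mathbb EB$.

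A *direct sum* consists of finite problems $(\mathcal X_b,\mathcal Y_b,\mu_b)$, with distortion at least $T$ between different components, and a source $\mu=\sum_bw_b\mu_b$. Each $F_\lambda(\mu_b)$ is computed with reproduction alphabet $\mathcal Y_b$, and $j^b$ denotes its optimizer at $\lambda=1$. Put
$$G_\lambda=\sum_bw_b\big(F_\lambda(\mu_b)-\log w_b\big).$$

**Lemma 16.** *We have $F_\lambda(\mu)\le G_\lambda$ for all $\lambda$, and $F_1(\mu)\ge G_1-e^{-T}\sum_b\mu_b(e^{j^b})$.*

*Proof.* For the first bound, use mixtures $\sum_bw_b\nu_b$ in (3). For the second, apply Proposition 2(i) with $f=j^b-\log w_b$ on $\mathcal X_b$. By (5), $\mu(e^fK_1(\cdot,y))\le1+e^{-T}\sum_b\mu_b(e^{j^b})$ for every $y$. ∎

In each construction below, Lemma 10 bounds this last sum uniformly over sources and over $T$. We always take $T$ so large that the error is less than half the gap being proved.

To pass to a fixed distortion, we add an *anchor of size $k\ge6$*. Its source $\mu_0$ is uniform on $se_1,\dots,se_k\in\mathbb R^k$, where $s^2=\log(k-1)$. Its reproduction letters are these points and the origin, and its distortion is squared error.

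**Lemma 17.** *Suppose the anchor has weight $1/2$, all other components have $F_1(\mu_b)\le1$, and $R_\mu(0)<\infty$. Then for $D=s^2/2$,*
$$F_1(\mu)\le R_\mu(D)+D\le G_1.$$

*Proof.* Let $g(\lambda)=-\log\frac{1+(k-1)e^{-2\lambda s^2}}k$. Then $F_\lambda(\mu_0)=\lambda s^2\wedge g(\lambda)$. The upper bound uses $\delta_0$ and $\mu_0$ in (3), and the lower bound is Proposition 2(i) with $f=0$. The function $g$ is concave, with $g(1)=s^2$ and $g'(1)=2s^2/k$.

For $\lambda\le1$, monotonicity of the other components gives $G_\lambda-G_1\le(\lambda-1)D$. For $\lambda\ge1$, concavity gives $F_\lambda(\mu_b)\le\lambda F_1(\mu_b)$, so
$$G_\lambda-G_1\le(\lambda-1)(s^2/k+1/2)\le(\lambda-1)D.$$
The claim follows from (4) and Lemma 16. ∎

The last tool hides which of two codes contains a vector $\sigma\in\{\pm1\}^d$. Consider an experiment that reveals a sequence of at most $\ell$ coordinates $i_1,i_2,\dots$, whose law does not depend on $\sigma$. With them it reveals conditionally independent signs with means $\theta\sigma_{i_1},\theta\sigma_{i_2},\dots$. Let $Q_\sigma$ be its law, and let $Q_{\mathcal C}$ be the average of $Q_\sigma$ over a list $\mathcal C$.

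**Lemma 18.** *If $d$ exceeds a numerical constant and $\theta^2\ell\le d/320$, there are lists $\mathcal C_0,\mathcal C_1$ such that*
$$\langle\sigma,\sigma'\rangle\le d/4\quad(\sigma\in\mathcal C_0,\ \sigma'\in\mathcal C_1),\qquad\mathrm{TV}(Q_{\mathcal C_0},Q_{\mathcal C_1})\le2e^{-d/320}.$$

*Proof.* Fill each list with $\lceil e^{d/80}\rceil$ independent uniform vectors. By Hoeffding's inequality, the first condition fails with probability at most $4e^{d/40-d/32}<1/2$.

Let $\bar Q$ be the average of $Q_\sigma$ over the whole cube. Given the revealed coordinates, $\mathbb E_\sigma\sum Q_\sigma^2/\bar Q$ factors over $i\in\{1,\dots,d\}$. If $i$ is revealed $r$ times, and $P_\pm$ are the laws of $r$ independent signs with mean $\pm\theta$, its factor is
$$1+\frac12\sum\frac{(P_+-P_-)^2}{P_++P_-}\le1+\sum\big(\sqrt{P_+}-\sqrt{P_-}\big)^2=3-2(1-\theta^2)^{r/2}\le e^{2r\theta^2}.$$
By independence of the entries of a list,
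$$\mathbb E\chi^2(Q_{\mathcal C}\|\bar Q)\le e^{2\theta^2\ell}/|\mathcal C|\le e^{-d/160}.$$
Hence $\mathbb E\,\mathrm{TV}(Q_{\mathcal C_0},Q_{\mathcal C_1})\le e^{-d/320}$. By Markov's inequality, both conditions hold with positive probability. ∎

### A.2 Proof of Theorem 6

Put $k=\lfloor N/2\rfloor$, $m=\lceil4n/k\rceil$, $\theta=(320m)^{-1/2}$ and $a=1/6$. Apply Lemma 18 to the experiment that reveals every coordinate $m$ times. Take $d\ge1/\theta$ so large that the total variation distance is at most $1/(4k)$.

A *block* consists of the cube $ad^{-1/2}\{\pm1\}^d$ and the points $y_\sigma=\frac a2d^{-1/2}\sigma$ for $\sigma\in\mathcal C_1$. Let $P_\sigma$ be the product law on the cube whose $i$th sign has mean $\theta\sigma_i$. For $\sigma\in\mathcal C_1$,
$$F_1(P_\sigma)\le\mathbb E\|X-y_\sigma\|^2=\tfrac54a^2-a^2\theta .$$
For any $\sigma$ and $y$, Hoeffding's lemma gives
$$\log\mathbb Ee^{-\|X-y\|^2}\le-a^2-\|y\|^2+2\langle\mathbb EX,y\rangle+2a^2\|y\|^2/d.$$
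If $\sigma\in\mathcal C_0$, the right side is at most $-\frac54a^2+\frac12a^2\theta$ at each $y_{\sigma'}$. At each cube point it is at most $-2a^2+2a^2\theta+2a^4/d\le-\frac54a^2$. Proposition 2(i) with $f=0$ gives
$$F_1(P_\sigma)\ge\tfrac54a^2-\tfrac12a^2\theta\qquad(\sigma\in\mathcal C_0).$$

Place an anchor of size $k$ and $k$ blocks far apart in one Euclidean space, and let $\mathcal X=\mathcal Y$ be their union. Give the anchor weight $1/2$ and each block weight $1/(2k)$. With $t=4a^2=1/9$, we have $\mathcal N_\rho(\mu,t)\le2k\le N$ and $F_1(P_\sigma)\le t$. Also,
$$D=\tfrac12\log(k-1)\ge(1+\log N)/6\ge t(1+\log N).$$

Under prior $i\in\{0,1\}$, each block independently receives $P_\sigma$ with $\sigma$ uniform on $\mathcal C_i$. The values of $G_1$ under the two priors are separated by at least $a^2\theta/4$. By Lemmas 16 and 17, both $F_1(\mu)$ and $R_\mu(D)$ are separated by at least $a^2\theta/8\gtrsim\sqrt{N/n}$.

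The component labels of the sample have the same law under all these sources. Since $m\ge8\log N$, some block receives more than $m$ points with probability at most $k2^{-m}\le1/4$. Given labels for which this does not happen, the two laws of the sample are within total variation $k\cdot\frac1{4k}=\frac14$. Le Cam's method applies. ∎

### A.3 Proof of the lower bound in Theorem 7

It suffices to obtain each of the two terms from some distortion.

For $(\log k)/\sqrt n$, take $\rho=T\mathbf 1\{x\ne y\}$ and $D=1$. Put mass $\frac12\pm\frac1{8\sqrt n}$ on one letter and spread the rest uniformly. By Pinsker's inequality, the two laws of the sample are within total variation $1/2$. The entropies differ by $\log(k-1)/(4\sqrt n)$, and by Fano's inequality $R_\mu(1)$ tends to the entropy as $T\to\infty$. This also covers the term $k/n$ when $k$ is bounded.

For large $k$, put $d=\lfloor(k-6)/2\rfloor$ and $\theta^2=d/(320n)$. Form a direct sum, with equal weights, of an anchor of size $6$ and one further component. That component has source letters $(i,\xi)\in\{1,\dots,d\}\times\{\pm1\}$ and sources
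$$P_\sigma(i,\xi)=\frac{1+\theta\xi\sigma_i}{2d}.$$
The sample points falling in it form an experiment as in Lemma 18, with $\ell=n$. Let $\mathcal C_0,\mathcal C_1$ be the resulting lists.

Each $\sigma'\in\mathcal C_1$ is a reproduction letter, with $K_1((i,\xi),\sigma')=(1+\theta\xi\sigma_i')/2$. Each source letter also has a private reproduction letter, at distortion $0$ from it and $T$ from all others. For every $\sigma$ we have $F_1(P_\sigma)\le\log\frac2{1-\theta}\le1$.

- If $\sigma\in\mathcal C_1$, the choice $\nu=\delta_\sigma$ and Pinsker's inequality give $F_1(P_\sigma)\le\log2-\theta^2/2$.
- If $\sigma\in\mathcal C_0$, then $P_\sigma(K_1(\cdot,y))$ is at most $(1+\theta^2/4)/2$ for $y\in\mathcal C_1$, and at most $1/d+e^{-T}\le1/2$ for private letters. Hence $F_1(P_\sigma)\ge\log2-\theta^2/4$.

Under the uniform priors on the two lists, Lemmas 16 and 17 separate $R_\mu(D)$ by at least $\theta^2/16\gtrsim k/n$. Lemma 18 bounds the total variation distance by $1/2$, and Le Cam's method applies. ∎

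### A.4 Proof of Theorem 9

Put $B=\lfloor e^{V/2}\rfloor$, $m=\lceil8n/M\rceil$ and $\theta=\sqrt{V/(4m)}$. Since $n\ge MV>8$,
$$1/n\le\tfrac16\sqrt{MV/n}\le\theta<1 .$$
Take $M$ components of equal weight. In each, let
$$\mathcal Y_b=\{1,\dots,n\}\times\{1,\dots,B\},\qquad\mathcal X_b=\{\pm1\}^{\mathcal Y_b},\qquad K_1(x,y)=\frac{3+x_y}4,$$
and set $\rho=T$ between components. Give distinct letters distance $1$ within a component and $T$ otherwise. Then $\rho$ is $1$-Lipschitz, each alphabet is covered by $M$ unit balls, and $|\mathcal Y|\le n^2B\le e^V$.

For any such source, Lemma 10 gives $\mu(e^{j_1})\le2M$. Also $\mu(e^{-j_1})\le1/M+e^{-T}\le2/M$. The inequality $u^2\le e^u+e^{-u}-2$, applied to $u=j_1-\log M$, gives $\operatorname{Var}_\mu(j_1)\le2$.

Under the first prior all signs are independent and uniform. Proposition 2(i) gives $F_1(\mu_b)\ge\log\frac43$.

Under the second prior, each row of each $\mathcal Y_b$ has one position, chosen independently and uniformly, whose sign has mean $\theta$. Let $\nu$ be uniform on the $n$ chosen positions of a component, and let $Z$ be the average of their signs. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/3$,
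$$F_1(\mu_b)\le\log\tfrac43-\mathbb E\log(1+Z/3)\le\log\tfrac43-\frac\theta3+\frac{\theta^2+1/n}9\le\log\tfrac43-\frac\theta9.$$
By Lemma 16, $F_1(\mu)$ is separated by at least $\theta/18$.

Some component receives more than $m$ points with probability at most $M2^{-m}\le1/4$. Given labels for which this does not happen, the $Mn$ rows are independent under both priors. The two laws of the sample then satisfy
$$1+\chi^2\le\Big(1+\frac{(1+\theta^2)^m}B\Big)^{Mn}\le\exp\big(2n^2e^{-V/4}\big)\le e^{1/(4n)}.$$
So they are within total variation $1/4$, and Le Cam's method applies. ∎

## Appendix B. Deferred proofs

*Proof of Proposition 2.* For (i), Jensen's inequality gives
$$\mu(f+\log K_\lambda\nu)\le\log\mu(e^fK_\lambda\nu)\le\log\sup_y\mu\big(e^fK_\lambda(\cdot,y)\big).$$
The same argument applies to an average over sample indices.

For (ii), let $\mathcal Q$ be the closure of $\{K_\lambda\nu\}$ in $L^2(\mu)$. This set is convex and its elements take values in $[0,1]$, so it is weakly compact. The map $q\mapsto\mu(-\log q)$ is convex, and lower semicontinuous by Fatou's lemma. It therefore has a minimizer $q\in\mathcal Q$, which is the almost everywhere limit of a sequence $K_\lambda\nu_k$.

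Use $(1-s)\nu_k+s\delta_{y_0}$ in (3), for $s\in(0,1)$. Dominated convergence gives $F_\lambda(\mu)\le\mu(-\log q)-\log(1-s)$. Letting $s\downarrow0$ shows that the minimum over $\mathcal Q$ equals $F_\lambda(\mu)$. In particular, if $\nu_\lambda$ attains (3), we may take $q=K_\lambda\nu_\lambda$.

Put $j_\lambda=-\log q$. For each $y$, minimality of $q$ gives
$$\mu\Big(\frac1s\log\big(1-s+sK_\lambda(\cdot,y)/q\big)\Big)\le0 .$$
For $s\le1/2$ the integrand is at least $-2\log2$, and it increases to $K_\lambda(\cdot,y)/q-1$ as $s\downarrow0$. Monotone convergence proves (5). ∎

*Proof of Lemma 11.* Put $\lambda_0=(\log N)/(D-t)$, so that $Ne^{\lambda_0t}=\Lambda$. Lemma 10 gives $\mu(e^{j_\lambda})\le\Lambda$ for all $\lambda\le\lambda_0$.

Mapping each point to a covering point has rate at most $\log N$ and distortion at most $t$, both for $\mu$ and almost surely for $\hat\mu$. So (4) applies to both measures. Moreover $F_\lambda-\lambda D<0$ for $\lambda>\lambda_0$, so both maxima are attained in $[0,\lambda_0]$. If $\lambda$ is a maximizer for $\mu$, then
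$$F_\lambda(\hat\mu)-F_\lambda(\mu)\le R_{\hat\mu}(D)-R_\mu(D)\le\sup_{\lambda'\le\lambda_0}\big(F_{\lambda'}(\hat\mu)-F_{\lambda'}(\mu)\big).\tag{8}$$
The supremum is nonnegative. It remains to bound its mean by $CB/\sqrt n$, where $B=1+\log\Lambda$.

Let $A=F_{\lambda_0}(\mu)\le B$. For $s\in[0,1]$, let $\lambda(s)$ be the largest point of $[0,\lambda_0]$ with $F_{\lambda(s)}(\mu)=sA$. Put $J_s=j_{\lambda(s)}$ and $Z_s=(\hat\mu-\mu)(J_s)$. Then $J_0=0$ almost everywhere, so $Z_0=0$.

Fix $r<s$ and put $u=J_s-J_r$. Since $K_{\lambda(s)}\le K_{\lambda(r)}$, Proposition 2(ii) and Fatou's lemma give $\mu(e^{-u})\le1$. Hence $\psi=e^{-u}-1+u$ satisfies $\mu(\psi)\le(s-r)A$. We also have $u^2\le\psi\,(2+|u|)$. Hölder's inequality and Lemma 10 now give
$$\mu(u^2)\le\mu(\psi)^{3/4}\,\mu\big((2+|u|)^5\big)^{1/4}\lesssim(s-r)^{3/4}B^2,\qquad\mu(u^4)\lesssim B^4 .$$
Consequently, for $s-r\ge1/(2\sqrt n)$,
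$$\mathbb E(Z_s-Z_r)^4\lesssim\frac{\mu(u^2)^2}{n^2}+\frac{\mu(u^4)}{n^3}\lesssim\frac{B^4(s-r)^{3/2}}{n^2}.$$

Let $\mathcal G\subset[0,1]$ be the dyadic grid whose mesh lies in $(\frac1{2\sqrt n},\frac1{\sqrt n}]$. At each dyadic level $l$ down to this mesh, the largest of the $2^l$ absolute increments of $Z$ has mean $\lesssim2^{-l/8}B/\sqrt n$. Summing over levels gives $\mathbb E\max_{s\in\mathcal G}|Z_s|\lesssim B/\sqrt n$.

Finally, given $\lambda'\le\lambda_0$, take the least $s\in\mathcal G$ with $F_{\lambda'}(\mu)\le sA$. Then $\lambda'\le\lambda(s)$, so
$$F_{\lambda'}(\hat\mu)\le F_{\lambda(s)}(\hat\mu)\le\hat\mu(J_s)=sA+Z_s\le F_{\lambda'}(\mu)+\frac A{\sqrt n}+Z_s .$$
This bounds the supremum in (8). ∎
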